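\documentclass[10pt]{iopart}
\usepackage{iopams}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Inherent Structures, Equiprobability and Coarsening in the
       Fredrickson--Andersen Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crisanti and Ritort argued that a flat measure over the free energy of
inherent structures should fail for kinetically constrained models,
because these models coarsen, and asked for a coarsening model where it
works. We prove that the one-spin facilitated Fredrickson--Andersen model
in any dimension $d\ge3$ is such a model. Throughout the aging regime, up
to a logarithmic factor at its end, the relative entropy per defect
between the true distribution of inherent structures and the flat measure
tends to zero. We obtain the effective temperature and the amplitude of
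the energy decay in closed form, with error bounds. For $d=1$ we prove
that the flat measure fails for every effective temperature. The results
hold for any descent rule used to define the inherent structures.
\end{abstract}

\pacs{64.70.Pf, 05.70.Ln, 05.40.-a}

\maketitle

\section*{Introduction}

A system in equilibrium can be described without solving its equations of
motion, because configurations of equal energy are equally likely. An aging
glass has no such principle, and much of the work on energy landscapes is
an attempt to supply one. Following Goldstein \cite{GO}, Stillinger and
Weber \cite{SW} divided configuration space into valleys, each draining
into a local minimum or {\it inherent structure} (IS). One then supposes,
as Edwards did for powders \cite{ED}, that the slow dynamics does not
discriminate between equivalent valleys. In the version presented by
Crisanti and Ritort \cite{CR} (see also \cite{CCMRR}), valleys of equal
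free energy $F$ are equally likely. The slope of the configurational
entropy $S_c(F,T)$ then defines an effective temperature $T_e$.

The evidence is mixed. The hypothesis is supported by mean-field theory
\cite{FV} and by simulations of Lennard-Jones mixtures \cite{ST} and
lattice gases \cite{BKLS}. Exact results for zero-temperature spin dynamics
contradict it \cite{DGL,CA}. Reviews are given in \cite{RS,BMHM}. For
constrained Ising chains the Stillinger--Weber entropy cannot distinguish
models with very different dynamics \cite{CRRS}. Crisanti and Ritort
expected that free energies would not repair this, since a growing length
should be incompatible with equiprobability. They left two problems open
\cite{CR}: to analyse the constrained chain in terms of free energies, and
to find a coarsening model for which the formalism works. Both come down
to one question: {\it can a system which coarsens visit its valleys with a
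flat measure?}

We answer it for the one-spin facilitated Fredrickson--Andersen (FA) model
\cite{FA}. The answer is yes for $d\ge3$ and no for $d=1$. To our knowledge
the first statement is the first proof of a flat measure for an aging
glassy model with short-range dynamics.

A good deal is known about this model. It maps exactly onto a process with
pair annihilation and creation \cite{SL,JMS}. Field theory and simulations
indicate mean-field aging for $d>2$, and the scaling behaviour in $d=1$ has
been computed from an effective diffusion--coagulation process
\cite{JMS,LMSBG,MS}. Rigorous work has concentrated on relaxation times,
fronts and convergence to equilibrium \cite{HT,MST}. Aging theorems are
available for the East chain \cite{FMRT}, but we know of none for the FA
model in $d\ge3$. The closest mathematical results concern random walks
which react on the same site. For these, duality with the voter model gives
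the density \cite{BG} and weak convergence to a Poisson field \cite{AR}.
Van den Berg and Kesten \cite{BK} obtained the density without duality for
a monotone model with delayed coalescence (see also \cite{STE}).

The FA model is not monotone and has no voter dual. Moreover, weak
convergence does not control the probabilities of individual valleys. We
use the mapping of \cite{SL,JMS}, the pairing argument of \cite{BG} and the
idea of an approximate rate equation from \cite{BK}. The main new steps are
a stability argument for the rate equation which needs no monotonicity of
the particle system, and a site-by-site coupling of the IS with independent
defects at nonzero temperature.

\section{The free energy landscape of the FA model}

\subsection{Valleys and configurational entropy}

Take variables $n_x=0,1$ on a periodic hypercubic lattice of $N=L^d$ sites.
We identify $n$ with the set of its {\it defects}, the sites where $n_x=1$.
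The energy is their number $|n|$. Connected components of $n$ are called
{\it clusters}, and a cluster of one site is an {\it isolated} defect. We
use the original rates \cite{FA}:
\begin{equation}
\label{eq:rates}
 W(n_x\to1-n_x)=\bigl[q(1-n_x)+(1-q)n_x\bigr]\sum_{y\sim x}n_y .
\end{equation}
Here $y\sim x$ denotes nearest neighbours and $q=1/(1+e^{1/T})$. For $d=1$
this is, up to the unit of time, the symmetrically constrained chain of
\cite{CRRS}.

The system is quenched at $t=0$ from equilibrium at a fixed
$T_i\in(0,\infty]$, with defect density $\rho_0$, to a low temperature $T$.
The defect density is $\rho=\av{n_x}$, and time is measured by
\[
 \tau=qt/2 .
\]
The aging regime is $1\ll\tau\ll1/q$ \cite{LMSBG}. The thermodynamic limit
is taken first: each estimate below holds for all $L$ above a threshold
which may depend on $q$ and $\tau$. The positive constants $C$ and $c$
depend only on $d$ and $T_i$ and may change from line to line.

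The IS are the configurations $\sigma$ whose defects are all isolated. A
{\it descent rule} is any prescription, deterministic or random, which
removes non-isolated defects one at a time until an IS is reached. Let
$D(n,\sigma)$ be the probability that it leads from $n$ to $\sigma$. The
free energy of a valley is defined by
\begin{equation}
 e^{-F(\sigma)/T}=\sum_n D(n,\sigma)\,e^{-|n|/T}.
\end{equation}

If $D(n,\sigma)>0$, then $\sigma\subset n$ and every cluster of $n$ meets
$\sigma$. Thus $n$ is a disjoint union of connected sets, one containing
each point of $\sigma$. At most $(2d)^{2k}$ connected sets of $k+1$ sites
contain a given point, as one sees by walking around a spanning tree. The
sum therefore lies between $e^{-|\sigma|/T}$ and
$e^{-|\sigma|/T}(1-4d^2e^{-1/T})^{-|\sigma|}$. For small $q$ and every
descent rule we get
\begin{equation}
\label{eq:F}
 (1-CTq)\,|\sigma|\le F(\sigma)\le|\sigma| .
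\end{equation}
Placing defects one by one shows that the number $\Omega(M)$ of IS with
$M<N/(2d+1)$ defects satisfies
\begin{equation}
\label{eq:Omega}
 [N-(2d+1)M]^M/M!\le\Omega(M)\le N^M/M! .
\end{equation}
Let $S_c(F,T)$ be the logarithm of the number of valleys with free energy
at most $F$. For small $f$ it follows that
\begin{equation}
\label{eq:Sc}
 S_c(Nf,T)=Nf\,\bigl[\ln(e/f)+O(f)+O(Tq\ln(1/f))\bigr].
\end{equation}

\subsection{The flat measure and the effective temperature}

Let $P$ be the distribution of the IS reached by descent from $n(\tau)$.
The flat measure at effective temperature $T_e$ is
\begin{equation}
 Q_{T_e}(\sigma)=\Xi^{-1}e^{-F(\sigma)/T_e},
\end{equation}
where $F$ is computed at the bath temperature. We compare the two through
the relative entropy
\begin{equation}
\label{eq:H}
 H(P|Q_{T_e})=\sum_\sigma P(\sigma)\ln\frac{P(\sigma)}{Q_{T_e}(\sigma)}
 =-S(P)+\frac{\av F}{T_e}+\ln\Xi ,
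\end{equation}
where $S$ is the Shannon entropy. All entropies per site are small at low
density. The meaningful test is whether $H$ is small {\it per defect}.

Let $R_d$ be the return probability of the simple random walk on
$\mathbb{Z}^d$, so that $R_3\simeq0.3405$. For $d\ge3$ put
\begin{equation}
\label{eq:star}
 \rho_*=\frac{R_d}{d(1-R_d)\,qt},\qquad
 \delta=\tau^{-1/20}+q\tau\ln\tau .
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it Let $d\ge3$, $\tau\ge C$ and
$q\tau\ln\tau\le c$. Then
\begin{equation}
\label{eq:A}
 |\rho/\rho_*-1|\le C\delta .
\end{equation}
For every descent rule, $\sigma$ can be coupled with a field $\beta$ of
independent defects of density $\rho_*$ so that the number of sites where
they differ obeys
\begin{equation}
\label{eq:B}
 \av{|\sigma\sd\beta|}\le C\delta\,N\rho_* .
\end{equation}
Moreover,}
\begin{equation}
\label{eq:C}
 \frac{H(P|Q_{T_e})}{N\rho}\le C\delta\ln\tau
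 \qquad\mbox{\it for}\qquad
 \frac1{T_e}=\ln\frac{d(1-R_d)\,qt}{R_d}.
\end{equation}

\medskip\noindent{\bf Theorem 2.} {\it Let $d=1$, $\tau\ge C$ and
$q\tau\le c$. Then $c\le\rho\sqrt\tau\le C$ and, for every descent rule,}
\begin{equation}
\label{eq:D}
 \inf_{T_e>0}\frac{H(P|Q_{T_e})}{N\rho}\ge c .
\end{equation}

The bound in (\ref{eq:C}) tends to zero whenever
$q^{-1}\ll t\ll(q\ln q)^{-2}$. In this window the system coarsens in the
sense of \cite{CR}: by (\ref{eq:A}), the distance between defects, which is
the size of the regions in the ground state, grows as $(qt)^{1/d}$.

Equation (\ref{eq:C}) contains the equiprobability hypothesis. Indeed
$Q_{T_e}$ is uniform on each level set of $F$. By the chain rule for
relative entropy, the same bound holds for the mean relative entropy
between $P$ conditioned on $F$ and the uniform measure on that level. Also,
$1/T_e=\ln(1/\rho_*)$ is the slope of the leading term of (\ref{eq:Sc}) at
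$f=\rho_*$, as the formalism prescribes.

\section{From facilitated spins to annihilating walkers}

\subsection{An exact mapping}

We first recall the mapping of \cite{SL,JMS} in the form we need. Define
$\epsilon\in(0,1)$ by $q=4\epsilon/(1+\epsilon)^2$, so that
$\epsilon\le q\le4\epsilon$, and let $\theta=(1+\epsilon)/2$. Consider
variables $m_x=0,1$ with three moves on each bond. In the time $\tau$, the
two values are exchanged at rate $1$, $11\to00$ occurs at rate
$1/\epsilon$, and $00\to11$ occurs at rate $\epsilon$.

Set $a_x=\theta n_x$ in the FA model and $a_x=\epsilon+(1-\epsilon)m_x$ in
the new one. Checking the four states of a bond $xy$, one finds that in
both models its generator acts as
\begin{eqnarray*}
 {\cal L}\,a_x&=&2a_y-\frac{1+\epsilon}{\epsilon}\,a_xa_y ,\\
 {\cal L}\,(a_xa_y)&=&(1+\epsilon)(a_x+a_y)
                     -\frac{(1+\epsilon)^2}{\epsilon}\,a_xa_y .
\end{eqnarray*}
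The moments $\av{\prod_{x\in A}a_x}$ therefore obey the same closed linear
equations. They agree initially if the $m_x(0)$ are independent with mean
$(\theta\rho_0-\epsilon)/(1-\epsilon)=\rho_0/2+O(q)$.

Let $n^\theta$ be obtained from $n$ by keeping each defect independently
with probability $\theta$. Equality of the moments says that
$n^\theta(\tau)$ has the same law as the union of $m(\tau)$ with an
independent Bernoulli field of density $\epsilon$.

\subsection{Instantaneous annihilation}

Next we replace $m$ by a process $\xi$ which does not depend on $q$. Its
particles jump to each neighbouring site at rate $1$. A particle landing
next to other particles annihilates at once with one of them, chosen
uniformly. To obtain $\xi(0)$, start from a Bernoulli field of density
$\rho_0/2$. Give the bonds independent continuous marks and apply the map
$11\to00$ to them in the order of the marks. We write
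$\mu(\tau)=\av{\xi_x(\tau)}$.

We claim that for $1\le\tau\le1/q$ there is a coupling such that, for every
$x$,
\begin{equation}
\label{eq:couple}
 {\rm Prob}\bigl[n^\theta_x(\tau)\ne\xi_x(\tau)\bigr]
 \le Cq\Bigl(1+\int_0^\tau\mu\Bigr).
\end{equation}
The key fact is that neither an exchange nor the map $11\to00$ increases
the Hamming distance between two configurations.

Construct $m$ by giving a bond an exponential lifetime of mean $\epsilon$
whenever it becomes doubly occupied. Let $\hat m$ be the result of carrying
out the pending annihilations in their scheduled order. When the exchange
clock of a bond $e$ rings, draw fresh lifetimes for all bonds touching $e$.
The process $m$ uses those of the bonds which have just become doubly
occupied. The process $\xi$ is updated by the map $\Phi_e$ which performs
the exchange and then applies $11\to00$ to the bonds touching $e$, in the
order of the fresh lifetimes. Using the initial lifetimes as marks, we can
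arrange that $\Gamma=\av{|\hat m\sd\xi|}/N$ starts from
$\Gamma(0)\le Cq$.

Now consider the possible events.
\begin{itemize}
\item An annihilation in $m$ leaves $\hat m$ unchanged.
\item A creation leaves $\hat m$ unchanged unless it is adjacent to a
particle. In that case it changes at most two sites.
\item An exchange on $e$ turns $\hat m$ into $\Phi_e\hat m$ if no doubly
occupied bond of $m$ lies within distance one of $e$. Otherwise the result
differs from $\Phi_e\hat m$ on at most four sites, because each differs
from $\hat m$ on at most two.
\end{itemize}
Let $\pi_m$ be the mean number of doubly occupied bonds per site. Since
$\Phi_e$ does not increase distances,
\[
 \dot\Gamma\le C\pi_m+C\epsilon\av{m_x},\qquad
 \av{m_x}\le\mu+\Gamma+2\pi_m .
\]
From $\partial_\tau\av{m_x}\le-2\pi_m/\epsilon+2d\epsilon$ we get
$\int_0^\tau\pi_m\le\epsilon/2+d\epsilon^2\tau\le Cq$. Gronwall's
inequality now bounds $\Gamma$ by the right side of (\ref{eq:couple}).
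Finally, $\dot\pi_m\le C-\pi_m/\epsilon$ gives $\pi_m\le Cq$ for
$\tau\ge1$. Hence $m$ and $\hat m$ differ on a set of density at most $Cq$,
and (\ref{eq:couple}) follows.

\section{The density of the annihilating walkers}

Give each particle of $\xi$ its own random walk, which continues as a ghost
after the particle dies. Give it also, for each jump, an independent random
ordering of the $2d$ directions with which to choose a partner. Averages
and variances conditioned on the history up to time $\tau'$ are written
$\av{\cdot}_{\tau'}$ and $\Var_{\tau'}$.

Let $p_s$ be the transition kernel of one walk. We use the following
standard estimates for large $s$ \cite{LL}. One has $p_s(z)\le Cs^{-d/2}$,
with a lower bound of the same order for $|z|=O(\sqrt s)$. For $r\le s/2$,
\begin{equation}
\label{eq:smooth}
 \|p_{s-r}(\cdot-z)-p_s\|_1\le C(|z|+\sqrt r)/\sqrt s .
\end{equation}
For $d\ge3$, the probability of visiting a given site after time $s$ is at
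most $Cs^{-1/2}$. Only bounded time intervals occur on the finite lattice,
so these estimates apply there for large $L$.

\subsection{Fluctuations and a priori bounds}
\label{sec:apriori}

{\it Removing one walker.} If one walker is removed, the set of living
walkers changes at every later time by exactly one element. To see this,
suppose the two living sets are $A$ and $A\cup\{k\}$. They evolve
identically until $k$ annihilates with some $j$. The larger set then
becomes $A\setminus\{j\}$. The other remains $A$, or becomes
$A\setminus\{j,j'\}$ if $j$ was the one jumping and has another neighbour
$j'$. We call this event a {\it handover}. After it $k$ is dead in both
systems, and the new extra walker is within distance two of $k$. The
initial annihilations also preserve a single difference.

Resampling the randomness of one walker therefore changes $\xi(\tau)$ on at
most two sites. For any kernel $\psi$ it changes $\psi*\xi(\tau)$ by at
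most $2\|\psi\|_2$ in Euclidean norm. The Efron--Stein inequality \cite{ES}
bounds the variance of a function of independent variables by half the sum
of the mean square changes under resampling each variable. Summing it over
$x$ and using translation invariance gives, for $\tau'\le\tau$,
\begin{eqnarray}
 \av{\Var_{\tau'}(\psi*\xi(\tau))_x}&\le&2\mu(\tau')\,\|\psi\|_2^2 ,
 \label{eq:var}\\
 \Var(\psi*\xi(\tau))_x&\le&2\|\psi\|_2^2 .
 \label{eq:var0}
\end{eqnarray}
For (\ref{eq:var0}) the independent variables are attached to sites. Each
consists of the initial occupation, the walker's randomness and the marks
of the $d$ forward bonds.

\medskip\noindent{\it Upper bounds.} Let $\alpha_k(\tau)$ be the largest
probability that $k$ distinct sites are occupied at time $\tau$, the
maximum being over the sites and over initial sets of isolated particles.
It is nonincreasing in $\tau$ by the Markov property. Put $\nu=1$ for
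$d\ge3$ and $\nu=1/2$ for $d=1$. We show that, for $k\le3$ and distinct
sites,
\begin{eqnarray}
 \alpha_k(\tau)&\le&C(1+\tau)^{-k\nu},
 \label{eq:unif}\\
 \av{\xi_{x_1}\cdots\xi_{x_k}}(\tau)&\le&
 C\mu(\tau')\,(\tau-\tau')^{-(k-1)\nu}.
 \label{eq:mult}
\end{eqnarray}

For $k=1$ we adapt the argument of \cite{BG}. Suppose
$\alpha_1(\tau)\le a\le1$ and set $s=(K/a)^{2/d}$, with $K$ a large
constant. Choose a cube $B$ around $x$, of side $O(\sqrt s)$, which carries
$3/4$ of the mass of $p_s(x-\cdot)$. Let $N_B$ be the number of particles
in it at time $\tau$. Among the walkers alive at $\tau$, the mean number
found at $x$ at time $\tau+s$, dead or alive, is at most
\[
 \min\{a,\;a/4+Cs^{-d/2}\av{N_B}\}.
\]
If $\av{N_B}\le2$, this is at most $a/2$ for $K$ large.

Otherwise the particles in $B$ can be grouped into disjoint pairs, at least
$1/2$ of a pair on average. The two walks of a pair spend a mean time at
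least $cs^{1-d/2}$ together in $B$ during $[s/4,s/2]$. After a first
meeting, the mean time spent together is at most $C$ for $d\ge3$ and
$C\sqrt s$ for $d=1$. They therefore meet in $B$ before $s/2$ with
probability at least $cg$, where $g=s^{1-d/2}$ for $d\ge3$ and $g=1$ for
$d=1$. At that moment one of them is dead, and its ghost ends at $x$ with
probability at least $cs^{-d/2}$.

In both cases $\alpha_1(\tau+s)\le a(1-cg)$. For $d\ge3$ we have $g=sa/K$,
so $1/a$ gains at least $cs$ in a time $s\le C/a$. For $d=1$, $a$ falls by
a fixed factor in a time $K^2/a^2$. Iterating from $a=1$ proves
(\ref{eq:unif}) for $k=1$.

If walker $i$ is alive at time $r$, the others have evolved exactly as in
the system without $i$. That system is independent of the path of $i$.
Summing over $i$,
\[
 \av{\xi_{x_1}(r)\cdots\xi_{x_k}(r)}_0\le(p_r*\xi(0))_{x_1}\,\alpha_{k-1}(r).
\]
This gives $\alpha_k(2r)\le\alpha_1(r)\alpha_{k-1}(r)$, hence
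(\ref{eq:unif}), and it also gives (\ref{eq:mult}).

\medskip\noindent{\it A rough lower bound.} Condition the initial Bernoulli
field on the neighbours of the origin being empty, and compare the two
systems with the origin occupied and empty. Both conditions have
probability at least $c$. In each system, therefore, any site is occupied
at time $\tau$ with probability at most $C\mu(\tau)$. The position of the
extra walker makes bounded jumps at a bounded rate. With probability at
least $1/2$ it is within distance $C(1+\tau)$ of the origin. Since it is
occupied in one of the systems,
\begin{equation}
\label{eq:rough}
 \mu(\tau)\ge c\,(1+\tau)^{-d}.
\end{equation}

\subsection{The rate equation}

For the rest of this section $d\ge3$. For $\Theta=2^j\ge32$ define
\begin{equation}
 u_x(\tau)=\av{\xi_x(\tau)}_\Theta ,\qquad2\Theta\le\tau<4\Theta .
\end{equation}
This is a translation invariant random field of mean $\mu(\tau)$. By
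(\ref{eq:unif}), $0\le u\le A/\tau$ for a constant $A$. We show that on
each such interval
\begin{equation}
\label{eq:pde}
 \partial_\tau u=\nabla^2u-\kappa u^2+\zeta,\qquad
 \av{|\zeta_x|}\le C\mu(\Theta)\,\Theta^{-6/5},
\end{equation}
where $\nabla^2$ is the lattice Laplacian and $\kappa=4d(1-R_d)/R_d$. We
also show that the jump $J$ of $u$ at $\tau=4\Theta$, where the
conditioning changes, has zero mean and satisfies
\begin{equation}
\label{eq:jump}
 \av{J_x^2}\le C\mu(\Theta)\,\Theta^{-6/5}.
\end{equation}

The exact equation is $\partial_\tau u_x=\nabla^2u_x-\av{k_x}_\Theta$. Here
$k_x$ is the rate at which particles die on arriving at $x$ or while
sitting there. If at most two particles lie within distance two of $x$,
then
\begin{equation}
\label{eq:k}
 k_x=\sum_{y,z\sim x;\;y\ne z}\xi_y\xi_z
    +\xi_x\sum_{w\sim x}\;\sum_{y\sim w;\;y\ne x}\xi_y .
\end{equation}
In general the right side is an upper bound, and by (\ref{eq:mult}) the
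mean difference is at most $C\mu(\Theta)\Theta^{-2}$.

Fix one product $\xi_y\xi_z$ in (\ref{eq:k}). Put $s=\Theta^{4/5}$,
$\omega=\xi(\tau-s)$ and $U=(p_s*\omega)_x$, and note that
$\tau-s\ge3\Theta/2$. Let $\tilde p_s(a,b)$ be the probability that walks
from $a,b$ end at $y,z$ after time $s$ without ever being neighbours. Then
\begin{equation}
\label{eq:pair}
 \av{\xi_y(\tau)\xi_z(\tau)}_{\tau-s}
 =\sum_{a\ne b}\omega_a\omega_b\,\tilde p_s(a,b)-{\cal E},
\end{equation}
where ${\cal E}\ge0$ comes from histories in which a third walker touches
one of the two. Summed over its starting point, the probability that a
third walk touches a given path is at most $C(s+\mbox{number of jumps of
the path})$. Reversing the two paths and using (\ref{eq:mult}) with $k=3$,
we get $\av{\cal E}\le C\mu(\Theta)s/\Theta^2$.

By reversibility, $\tilde p_s$ is the law of two walks started at $y,z$,
restricted to the event of no contact. Let $h(y-z)$ be the probability that
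such walks on $\mathbb{Z}^d$ never touch. Imposing the restriction only up
to time $\sqrt s$ changes $\tilde p_s$ by at most $Cs^{-1/4}$ in $\ell^1$.
The resulting measure has mass $h(y-z)+O(s^{-1/4})$. Applying
(\ref{eq:smooth}) with $r=\sqrt s$ gives
\[
 \sum_{a,b}\bigl|\tilde p_s(a,b)-h(y-z)\,p_s(a-x)\,p_s(b-x)\bigr|
 \le Cs^{-1/4}.
\]
The sum in (\ref{eq:pair}) thus equals $h(y-z)U^2$, up to an error of mean
absolute value at most $C\mu(\Theta)(\Theta^{-1}s^{-1/4}+s^{-3/2})$. The
second term accounts for the diagonal $a=b$.

Next, $\av{U^2}_\Theta-\av U_\Theta^2$ has mean at most
$C\mu(\Theta)s^{-3/2}$, by (\ref{eq:var}). Finally,
\begin{equation}
\label{eq:duh}
 0\le\av U_\Theta-u_x(\tau)
 =\int_0^s\bigl(p_r*\av{k(\tau-r)}_\Theta\bigr)_x\,dr\le Cs/\Theta^2
\end{equation}
by (\ref{eq:unif}). Hence $\av U_\Theta^2-u_x^2$ has mean at most
$C\mu(\Theta)s/\Theta^2$.

Our choice of $s$ makes $s/\Theta^2$, $\Theta^{-1}s^{-1/4}$ and $s^{-3/2}$
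all equal to $\Theta^{-6/5}$. This proves (\ref{eq:pde}) with
$\kappa=2\sum_e\sum_{e'\ne-e}h(e+e')$, where $e,e'$ are unit lattice
vectors.

To evaluate $\kappa$, let $G$ be the Green function of the discrete-time
walk. It takes the value $G(e)=G(0)-1=R_d/(1-R_d)$ on all neighbours of the
origin, so $h(z)=1-G(z)/G(e)$ for $z\ne0$. Harmonicity at $e$ gives
$\sum_{e'\ne-e}G(e+e')=2dG(e)-G(0)$. Therefore
$\sum_{e'\ne-e}h(e+e')=1/G(e)$ and $\kappa=4d/G(e)$, as stated.

For (\ref{eq:jump}), take $\tau=4\Theta$ and
$u'_x=\av{\xi_x(\tau)}_{2\Theta}$, so that $J=u'-\av{u'}_\Theta$. As in
(\ref{eq:duh}), $u'_x=\av U_{2\Theta}-V$ with $0\le V\le Cs/\Theta^2$. By
(\ref{eq:mult}), $\av V\le C\mu(\Theta)s/\Theta$. Hence
\[
 \av{J_x^2}\le2\av{\Var_\Theta U}+2\av{V^2}
 \le C\mu(\Theta)\,(s^{-3/2}+s^2/\Theta^3),
\]
which implies (\ref{eq:jump}).

\subsection{Homogeneity of the density}

The rate equation admits the solution $u=0$ as well as $1/\kappa\tau$. We
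must exclude that the errors drive the system to the former, either
everywhere or in large patches.

\medskip\noindent{\it Comparison.} Let $b(\tau)\ge c/\tau$ solve
$\dot b=-\kappa b^2$ and put $v=u/b-1$. Then
$\partial_\tau v=\nabla^2v-\kappa uv+\zeta/b$. Since $u\ge0$, the positive
and negative parts of $v$ satisfy
\begin{equation}
\label{eq:kato}
 \partial_\tau v_\pm\le\nabla^2v_\pm+|\zeta|/b
\end{equation}
at almost all times. At a jump they increase by at most $|J|/b$. Using
(\ref{eq:pde}), (\ref{eq:jump}) and $\mu(\Theta)\le C/\Theta$, and summing
over dyadic intervals, we find for $64\le\tau'<\tau''$
\begin{equation}
\label{eq:comp}
 v_\pm(\tau'')\le p_{\tau''-\tau'}*v_\pm(\tau')+Z,\qquad
 \av{|Z_x|}\le C\,\tau'^{\,-1/10}.
\end{equation}

\medskip\noindent{\it The mean density.} Take $b=1/\kappa\tau$ and write
$\hat u=\kappa\tau u$. Define
$Y_j=\av{\min(\hat u_x,1)}=1-\av{(v_x)_-}$ at $\tau=2^j$. Since $\hat u$ is
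bounded, $Y_j$ lies between two constant multiples of $2^j\mu(2^j)$.

Let $\Theta=2^j$. By (\ref{eq:kato}), $\av{\min(\hat u_x,1)}$ decreases by
at most $CY_j\Theta^{-1/5}$ on $[2\Theta,4\Theta)$. At the jump
$\hat u\to\hat u'$ the mean is conserved. Since $\min(w,1)=w-(w-1)_+$, the
decrease there is at most
\[
 \av{|\hat u'_x-\hat u_x|\,{\bf1}(\hat u'_x>1)}
 \le\av{(\hat u'_x-\hat u_x)^2}^{1/2}\av{\hat u'_x}^{1/2}
 \le CY_j\Theta^{-1/10}.
\]
Therefore
\begin{equation}
\label{eq:rec}
 Y_{j+2}\ge Y_{j+1}-C_0\,2^{-j/10}\,Y_j .
\end{equation}

Choose $j_0\ge6$ with $C_02^{d-j_0/10}\le1/2$. By (\ref{eq:rough}),
$Y_j\ge c\,2^{-(d-1)j}$. Since $Y_j\le1$, there is a $j_1\ge j_0$, bounded
by a constant, with $Y_{j_1+1}\ge2^{-d}Y_{j_1}$. By induction,
(\ref{eq:rec}) then gives
$Y_{j+2}\ge(1-C_02^{d-j/10})Y_{j+1}\ge Y_{j+1}/2$ for all $j\ge j_1$. The
product of these factors converges to a positive limit. So $Y_j\ge c$ and,
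since $\mu$ is nonincreasing, $\mu(\tau)\ge c/\tau$ for $\tau\ge1$.

\medskip\noindent{\it The local density.} For large $\tau$ put
$\tau_1=\tau^{1/2}$ and $\tau_2=\tau^{3/4}$. By (\ref{eq:comp}),
\[
 \min(\hat u(\tau_2),1)\ge c\,\tau_1\,p_{\tau_2-\tau_1}*u(\tau_1)-Z,
 \qquad\av{|Z_x|}\le C\tau^{-1/20}.
\]
The first term on the right has mean at least some constant $c_1>0$.
Conditional averaging does not increase variances. By (\ref{eq:var0}) its
standard deviation is thus at most $C\tau_1\tau_2^{-3/4}=C\tau^{-1/16}$.
Hence
\[
 \av{(c_1-\hat u_x(\tau_2))_+}\le C\tau^{-1/20}.
\]

Now apply (\ref{eq:comp}) twice between $\tau_2$ and $\tau$. For $v_-$ use
the solution with $b(\tau_2)=c_1/\kappa\tau_2$. For $v_+$ use the one with
$b(\tau_2)=A/\tau_2$. At time $\tau$ both equal
$[1+O(\tau^{-1/4})]/\kappa\tau$. We conclude that
$\av{|\hat u_x(\tau)-1|}\le C\tau^{-1/20}$. Together with (\ref{eq:var}),
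this gives for any cube $B$
\begin{equation}
\label{eq:box}
 \Bigl\langle\Bigl|\frac{\kappa\tau\,|\xi(\tau)\cap B|}{|B|}-1\Bigr|
 \Bigr\rangle\le C\tau^{-1/20}+C\Bigl(\frac{\tau}{|B|}\Bigr)^{1/2}.
\end{equation}

\section{Equiprobability in three or more dimensions}

We now prove Theorem 1. Note that $\rho_*=2/\kappa\tau$,
$\theta=1/2+O(q)$ and $\int_0^\tau\mu\le C\ln\tau$. The estimate
$\kappa\tau\mu=1+O(\tau^{-1/20})$ and (\ref{eq:couple}) then give
(\ref{eq:A}).

The remaining statements concern $n$ itself, and thinning loses too much
information to give them directly. We use the mapping only to count
defects in cubes at a slightly earlier time, and then follow the FA
dynamics. Put
\[
 s=\tau^{9/10},\qquad\ell=\lceil\tau^{2/5}\rceil .
\]
The mean of $\bigl||n^\theta\cap B|-\theta|n\cap B|\bigr|$ is at most
$\av{|n\cap B|}^{1/2}$. Since $\ell^d\ge\tau^{6/5}$, (\ref{eq:couple}) and
(\ref{eq:box}) give, for cubes of side $\ell$,
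\begin{equation}
\label{eq:boxFA}
 \Bigl\langle\Bigl|\,|n(\tau-s)\cap B|-\rho_*|B|\,\Bigr|\Bigr\rangle
 \le C\delta\rho_*|B| .
\end{equation}

In the time $\tau$, each defect creates a defect on an empty neighbour at
rate $2$ and removes a neighbouring defect at rate $2(1-q)/q$. The mean
number $\pi$ of doubly occupied bonds per site therefore obeys
\begin{equation}
\label{eq:pi}
 \dot\pi\le C\rho-2\pi/q .
\end{equation}
Integrating from $\tau/4$ gives $\pi\le Cq\rho_*$ on $[\tau-s,\tau]$. In
particular, (\ref{eq:boxFA}) also holds for the isolated defects.

\subsection{Most defects move freely}

A {\it free defect} is a Markov chain on sites and bonds. It moves from a
site to each adjacent bond at rate $2$, and from a bond to each endpoint at
rate $2(1-q)/q$. Start one at each isolated defect of $n(\tau-s)$.

Call a free defect {\it attached} as long as it has always coincided with a
cluster of $n$. While attached, it uses the clocks of the corresponding
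flips facilitated by that cluster. Afterwards it uses new clocks. Each free
defect has the prescribed rates and no two jump together. Given
$n(\tau-s)$, they are therefore independent.

Detachment can be caused only by two kinds of births, and each birth
detaches at most $2d$ free defects:
\begin{itemize}
\item[(a)] a birth next to a non-isolated defect;
\item[(b)] a birth at a site with $k\ge2$ occupied neighbours, all
isolated.
\end{itemize}
Births of type (a) occur at a rate at most $C\pi$ per site. Their mean
number per site during $[\tau-s,\tau]$ is at most
$Cqs\rho_*\le C\delta\rho_*$.

A birth of type (b) produces a {\it star}, by which we mean a cluster made
of a centre and $k\ge2$ of its neighbours. Let $\gamma$ be the density of
stars, so that $\gamma\le\pi$. A given star changes at a rate at most
$C/q$. The mean number of births of type (b) per site is therefore at most
$\gamma(\tau)+(C/q)\int_{\tau-s}^\tau\gamma$.

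To bound the integral, let $I(n)$ be the largest number of mutually
non-adjacent defects in $n$. A death never increases $I$. A birth increases
it by at most one, and only if it is of type (a). In a star a leaf dies at
a rate at least $2/q$, and this lowers $I$ by one. Since
$|\av I/N-\rho|\le2\pi$, we obtain
\begin{equation}
 \frac2q\int_{\tau-s}^\tau\gamma\le\rho(\tau-s)-\rho(\tau)+C\delta\rho_*
 \le C\delta\rho_* ,
\end{equation}
where the last step uses (\ref{eq:A}) and $s/\tau\le\delta$. Thus at most
$C\delta N\rho_*$ free defects detach, on average.

\subsection{Coupling with independent defects}

We now match particles in cubes, a device familiar from systems of
independent walkers \cite{PSSS}. At time $\tau-s$ place on each site an
independent Poisson number, of mean $\rho_*$, of auxiliary free defects.
Tile the lattice with cubes of side $\ell$, leaving out a fraction
$O(\ell/L)$ of the sites. In each cube match as many auxiliary defects as
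possible with original ones. By (\ref{eq:boxFA}), the mean number of
matched pairs is at least $(1-C\delta)N\rho_*$.

The successive sites of a free defect form a lazy simple random walk, which
is independent of the holding times. A step lasts at most $1/2$ on average
and has bounded variance. So at least $\lfloor s\rfloor$ steps are
completed in time $s$, except with probability $C/s$. Two lazy walks
started in the same cube can be coupled to agree from step
$\lfloor s\rfloor$ on, except with probability
$C\ell/\sqrt s\le C\delta$.

Use this coupling, with common holding times, independently for each
matched pair. Let the unmatched auxiliary defects move independently. The
auxiliary defects are then independent chains started from a Poisson field.
The sites they occupy at time $\tau$ form a Bernoulli field of density at
most $\rho_*$. Adding independent points turns it into a Bernoulli field
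$\beta$ of density exactly $\rho_*$.

Consider the original free defects which at time $\tau$ are attached, sit
on a site and agree with a partner. On average at most $N\pi$ attached
defects sit on bonds, so the mean number of those considered is at least
$(1-C\delta)N\rho_*$. They occupy distinct sites of $\beta$. They are also
isolated defects of $n(\tau)$, and so belong to $\sigma$ for every descent
rule. Since $\av{|\sigma|}\le N\rho\le(1+C\delta)N\rho_*$ and
$\av{|\beta|}=N\rho_*$, this proves (\ref{eq:B}).

\subsection{The relative entropy}

Let $\phi(p)=-p\ln p-(1-p)\ln(1-p)$. The field $\beta$ has entropy
$N\phi(\rho_*)$ and is determined by $\sigma$ and $\sigma\sd\beta$. By
subadditivity, concavity and (\ref{eq:B}), the entropy of $\sigma\sd\beta$
is at most $N\phi(C\delta\rho_*)$. Therefore
\begin{equation}
 S(P)\ge N\phi(\rho_*)-N\phi(C\delta\rho_*)
 \ge N\rho_*\bigl[\ln(e/\rho_*)-C\delta\ln\tau\bigr].
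\end{equation}
Take $1/T_e=\ln(1/\rho_*)$, which is at most $C/T$ because $\tau\le1/q$.
From (\ref{eq:F}) and (\ref{eq:A}),
\[
 \frac{\av F}{T_e}\le(1+C\delta)N\rho_*\ln\frac1{\rho_*},\qquad
 \ln\Xi\le N\ln(1+\rho_*e^{Cq})\le(1+Cq)N\rho_* .
\]
When these three bounds are inserted in (\ref{eq:H}), the leading terms
cancel and $H\le CN\rho_*\delta\ln\tau$ remains. This is (\ref{eq:C}), and
Theorem 1 is proved.

\section{The constrained Ising chain}

We turn to Theorem 2. In one dimension close pairs of defects are
depleted, as is well known for coagulating walkers \cite{MS}. We show that
this costs a finite entropy per defect, which neither the basin entropy nor
the choice of $T_e$ can compensate.

\medskip\noindent{\it The density.} By (\ref{eq:unif}),
$\mu\le C/\sqrt\tau$. For the converse, return to the two systems used for
(\ref{eq:rough}). The displacement of the extra walker has two parts. The
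sum of the jumps made by the current extra walker is a martingale of
variance $2\tau$. In addition, each handover contributes at most two
lattice spacings.

Put $\ell=10\sqrt\tau$ and fix a time $\tau_0<\tau$. The mean number of
handovers before $\tau_0$ is at most $C\tau_0$. Until the extra walker
leaves $[-\ell,\ell]$, each later handover uses up a different walker. That
walker was alive at $\tau_0$ in one of the systems, and its path visits
$[-\ell,\ell]$. The mean number of such walkers is at most
$C\mu(\tau_0)\ell$. By the inequalities of Doob and Markov, the probability
of leaving before time $\tau$ is at most
\[
 8\tau/\ell^2+C\tau_0/\ell+C\mu(\tau_0).
\]
This is below $1/2$ if $\tau_0$ is a large constant and $\tau$ is large.
The argument for (\ref{eq:rough}) now gives $\mu\ge c/\sqrt\tau$.

The right side of (\ref{eq:couple}) is at most $Cq\sqrt\tau$, and
(\ref{eq:pi}) gives $\pi\le Cq$. For small $q\tau$, both $\rho$ and
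$\rho_\sigma=\av{|\sigma|}/N\ge\rho-2\pi$ therefore lie between
$c/\sqrt\tau$ and $C/\sqrt\tau$.

\medskip\noindent{\it The entropy deficit.} Two particles alive at $y$ and
$z$ have not touched during the last $\tau/2$ units of time. Two walks
started at $y$ and $z$ avoid each other for that long with probability at
most $C|y-z|/\sqrt\tau$. Reversing the paths,
\[
 \av{\xi_y\xi_z}\le C\alpha_2(\tau/2)\,|y-z|/\sqrt\tau
 \le C|y-z|\,\tau^{-3/2}.
\]

Divide the chain into blocks of length $r=\lfloor\eta\sqrt\tau\rfloor$. Two
given defects survive the thinning with probability at least $1/4$. By
(\ref{eq:couple}), a block contains two or more defects of $\sigma$ with
probability
\[
 w\le C\eta^3+C\eta\,q\tau .
\]
Under the Bernoulli measure ${\cal B}$ of density $\rho_\sigma$, the same
event has probability $w'\ge c\eta^2$. Fix $\eta$ small, and then take
$\tau$ large and $q\tau$ small, so that $w\le w'/2$.

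Each block then has relative entropy at least
$(\sqrt{w'}-\sqrt w)^2\ge w'/12$ with respect to ${\cal B}$. Relative
entropy with respect to a product measure is superadditive over blocks, so
\begin{equation}
\label{eq:deficit}
 N\phi(\rho_\sigma)-S(P)=H(P|{\cal B})\ge cN\rho .
\end{equation}

\medskip\noindent{\it Elimination of $T_e$.} Let $M=\lfloor\av F\rfloor$.
By (\ref{eq:F}), $\Xi\ge\Omega(M)e^{-M/T_e}$. Hence, for every $T_e>0$,
\[
 H(P|Q_{T_e})\ge\ln\Omega(M)-S(P).
\]
Since $T\ln(1/\rho_\sigma)\le C$, (\ref{eq:F}) and (\ref{eq:Omega}) give
$\ln\Omega(M)\ge N\phi(\rho_\sigma)-CN\rho\,(q+\rho)$. The last term is
negligible compared with (\ref{eq:deficit}). This proves (\ref{eq:D}).

\section{Conclusions}

We close with four questions which place the two theorems in context.

\begin{itemize}

\item {\em Does coarsening rule out a flat measure?} It does not. For
$d\ge3$ the FA model is kinetically constrained and its ordered regions
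grow, yet its valleys are asymptotically equiprobable in the sense of
(\ref{eq:C}). This is the example sought in \cite{CR}. For the symmetric
chain the expectation of \cite{CR} is correct, even when the entropy of the
basins is included. By (\ref{eq:F}) that entropy is a small correction in
both cases, which is why the descent rule does not matter.

\item {\em What separates success from failure?} It is the number of
defects within a diffusion length, $\rho\,\tau^{d/2}$. For $d\ge3$ this
number diverges. There is then a time $s$ with $\rho^{-2/d}\ll s\ll\tau$,
long enough to mix the valleys and too short to change their free energy
appreciably. For $d=1$ the number stays of order one and no such time
exists.

\item {\em Is $T_e$ the temperature measured by the response?} Our theorems
concern the distribution at one time and do not imply this. By
(\ref{eq:A}), a warmer bath gives a lower energy at fixed $t$. This agrees
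with the negative fluctuation--dissipation ratios found by field theory and
simulation \cite{LMSBG}, whereas $T_e$ is positive. Taken together, these
results indicate that equiprobability and the fluctuation--dissipation
interpretation of $T_e$ are separate hypotheses.

\item {\em What remains open?} In $d=2$ the separation of times is expected
to be only logarithmic, and our estimates do not suffice. We have not
treated the final approach to equilibrium at $t\sim q^{-2}$, and the
exponent $1/20$ has not been optimized. The exact mapping requires the
additive rates (\ref{eq:rates}), so other constraints, in particular
cooperative ones, need a different control of density fluctuations.

\end{itemize}

\section*{References}
\begin{thebibliography}{99}
\bibitem{GO} Goldstein M 1969 {\it J. Chem. Phys.} {\bf 51} 3728
\bibitem{SW} Stillinger F H and Weber T A 1982 {\it Phys. Rev.} A {\bf 25}
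 978
\bibitem{ED} Edwards S F and Oakeshott R B S 1989 {\it Physica} A {\bf 157}
 1080
\bibitem{CR} Crisanti A and Ritort F 2002 Inherent structures,
 configurational entropy and slow glassy dynamics {\it J. Phys.: Condens.
 Matter} {\bf 14} 1381
\bibitem{CCMRR} Coluzzi B, Crisanti A, Marinari E, Ritort F and Rocco A
 2003 {\it Eur. Phys. J.} B {\bf 32} 495
\bibitem{FV} Franz S and Virasoro M A 2000 {\it J. Phys. A: Math. Gen.}
 {\bf 33} 891
\bibitem{ST} Sciortino F and Tartaglia P 2001 {\it Phys. Rev. Lett.}
 {\bf 86} 107
\bibitem{BKLS} Barrat A, Kurchan J, Loreto V and Sellitto M 2000 {\it Phys.
 Rev. Lett.} {\bf 85} 5034
\bibitem{DGL} De Smedt G, Godr\`eche C and Luck J M 2002 {\it Eur. Phys.
 J.} B {\bf 27} 363
\bibitem{CA} Camia F 2004 A note on Edwards' hypothesis for
 zero-temperature Ising dynamics, arXiv:cond-mat/0410543
\bibitem{RS} Ritort F and Sollich P 2003 {\it Adv. Phys.} {\bf 52} 219
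\bibitem{BMHM} Baule A, Morone F, Herrmann H J and Makse H A 2018 {\it Rev.
 Mod. Phys.} {\bf 90} 015006
\bibitem{CRRS} Crisanti A, Ritort F, Rocco A and Sellitto M 2000 {\it J.
 Chem. Phys.} {\bf 113} 10615
\bibitem{FA} Fredrickson G H and Andersen H C 1984 {\it Phys. Rev. Lett.}
 {\bf 53} 1244
\bibitem{SL} Sudbury A and Lloyd P 1997 {\it Ann. Probab.} {\bf 25} 96
\bibitem{JMS} Jack R L, Mayer P and Sollich P 2006 {\it J. Stat. Mech.}
 P03006
\bibitem{LMSBG} L\'eonard S, Mayer P, Sollich P, Berthier L and Garrahan J
 P 2007 {\it J. Stat. Mech.} P07017
\bibitem{MS} Mayer P and Sollich P 2007 Aging in one-dimensional
 coagulation-diffusion processes and the Fredrickson--Andersen model,
 arXiv:cond-mat/0702618
\bibitem{HT} Hartarsky I and Toninelli C 2024 Kinetically constrained
 models, arXiv:2412.13634
\bibitem{MST} Martinelli F, Shapira A and Toninelli C 2025 Long time
 behaviour of one facilitated kinetically constrained models: results and
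 open problems, arXiv:2510.20461
\bibitem{FMRT} Faggionato A, Martinelli F, Roberto C and Toninelli C 2012
 {\it Commun. Math. Phys.} {\bf 309} 459
\bibitem{BG} Bramson M and Griffeath D 1980 {\it Z. Wahrsch. Verw. Gebiete}
 {\bf 53} 183
\bibitem{AR} Arratia R 1981 {\it Ann. Probab.} {\bf 9} 909
\bibitem{BK} van den Berg J and Kesten H 2000 {\it Ann. Probab.} {\bf 28}
 303; 2002 {\it In and Out of Equilibrium} (Boston: Birkh\"auser) pp 1--45
\bibitem{STE} Stephenson D M 1999 {\it PhD thesis} Cornell University
\bibitem{LL} Lawler G F and Limic V 2010 {\it Random Walk: A Modern
 Introduction} (Cambridge: Cambridge University Press)
\bibitem{ES} Efron B and Stein C 1981 {\it Ann. Statist.} {\bf 9} 586;
 Steele J M 1986 {\it Ann. Statist.} {\bf 14} 753
\bibitem{PSSS} Peres Y, Sinclair A, Sousi P and Stauffer A 2013 {\it
 Probab. Theory Relat. Fields} {\bf 156} 273
\end{thebibliography}

\end{document}
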